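\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{abstract}
Let $\F$ be a field and $X$ a path-connected space with finite-dimensional cohomology over $\F$. Menichi proved that the Gerstenhaber algebra $HH^*(S^*(X);S^*(X))$ extends to a Batalin-Vilkovisky algebra when $X$ is a closed oriented manifold. We study for which spaces such a structure exists. The $E_2$-algebra of Hochschild cochains extends to a framed $E_2$-algebra if and only if $X$ satisfies Poincar\'e duality over $\F$. The same equivalence holds for Batalin-Vilkovisky structures in cohomology when the Connes boundary is injective on $H^{>0}(X)$, for instance for formal spaces in characteristic $0$. It fails in general: in every positive characteristic, we construct a simply-connected finite complex without Poincar\'e duality whose Hochschild cohomology is a Batalin-Vilkovisky algebra.
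\end{abstract}
\title[Batalin-Vilkovisky structures and Poincar\'e duality]{\bf Batalin-Vilkovisky structures on Hochschild cohomology and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{String topology, Batalin-Vilkovisky algebra, Hochschild cohomology, Poincar\'e duality, cyclic Deligne conjecture}
\maketitle

\section{Introduction}
Let $\F$ be a field. Let $X$ be a path-connected pointed space such that $H^*(X)=H^*(X;\F)$ has finite total dimension. Denote by $S^*(X)$ its algebra of singular cochains. We say that $X$ \emph{satisfies Poincar\'e duality over $\F$} if the cap product with some class $m\in H_d(X)$ is an isomorphism $H^*(X)\to H_{d-*}(X)$. Motivated by the string topology of Chas and Sullivan~\cite{CS}, Menichi proved:

\begin{theor}[\cite{Me}]\label{menichi}
If $M$ is a closed connected oriented smooth manifold, the Gerstenhaber algebra $HH^*(S^*(M);S^*(M))$ extends to a Batalin-Vilkovisky algebra.
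\end{theor}

In characteristic $0$, such a structure is also due to Tradler and Zeinalian~\cite{TZ}, and F\'elix and Thomas~\cite{FT} made the comparison with loop homology. Razack~\cite{Ra} extended Theorem~\ref{menichi} to $E_\infty$-algebras with duality. At the chain level, the strongest result we know is the cyclic Deligne conjecture as proved by Brav and Rozenblyum~\cite{BR}: a Calabi-Yau structure refines the $E_2$-algebra of Hochschild cochains to a framed $E_2$-algebra.

All these results take duality as a hypothesis. We ask for the exact class of spaces for which their conclusion holds. At the chain level the answer is complete, with no condition on the field or on the fundamental group.

\begin{theor}\label{chain}
The $E_2$-algebra of Hochschild cochains of $S^*(X)$ extends to a framed $E_2$-algebra if and only if $X$ satisfies Poincar\'e duality over $\F$. In that case the Gerstenhaber algebra $HH^*(S^*(X);S^*(X))$ extends to a Batalin-Vilkovisky algebra.
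\end{theor}

The consequences of duality stated here follow from~\cite{Me,BR} (Proposition~\ref{known}). Our contribution is the converse. The framed structure is arbitrary: it is not assumed to be related to the Connes boundary or to any homology class.

A Batalin-Vilkovisky operator in cohomology carries much less information. Nevertheless it often forces duality. Denote by $\delta$ the composite
$$H^*(X)\longrightarrow HH_*(S^*(X);S^*(X))\overset{B}{\longrightarrow}HH_*(S^*(X);S^*(X))$$
of the canonical map and the Connes boundary.

\begin{theor}\label{cohom}
Suppose that $\delta$ is injective on $H^{>0}(X)$. Then the Gerstenhaber algebra $HH^*(S^*(X);S^*(X))$ extends to a Batalin-Vilkovisky algebra if and only if $X$ satisfies Poincar\'e duality over $\F$.
\end{theor}

This applies to formal spaces when the characteristic is $0$ or exceeds the dimension, and over $\mathbb{Q}$ to simply-connected spaces with positive weights (Corollary~\ref{formal}). It also shows that orientability cannot be removed from Theorem~\ref{menichi} (Corollary~\ref{surfaces}).

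One would like to remove the hypothesis on $\delta$. Our last result shows that this is impossible.

\begin{theor}\label{example}
For every prime $p$, there is a simply-connected finite complex $X$ with the following properties over every field $\F$ of characteristic $p$.

1) $X$ does not satisfy Poincar\'e duality: its top cohomology group has dimension $9$.

2) The Gerstenhaber algebra $HH^*(S^*(X);S^*(X))$ extends to a Batalin-Vilkovisky algebra.
\end{theor}

So the conclusion of Theorem~\ref{menichi} holds for some spaces without duality. By Theorem~\ref{chain}, their Batalin-Vilkovisky structures do not lift to the Hochschild cochains. We do not know whether such spaces exist in characteristic $0$. By Theorem~\ref{cohom}, $\delta$ would have to be non-injective for them. We do not discuss the comparison with the Chas-Sullivan algebra.

Theorem~\ref{chain} is proved in Sections~\ref{sframed} and~\ref{sholonomy}, Theorem~\ref{cohom} in Section~\ref{scohom}, and Theorem~\ref{example} in Sections~\ref{srigid} and~\ref{sexample}. The three proofs are independent.

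\section{Hochschild homology and cohomology of singular cochains}
In this section, we fix notation and recall why duality is sufficient. The symbol $\pm$ denotes a sign whose value plays no role.

\begin{defin}
A \emph{Batalin-Vilkovisky algebra} is a Gerstenhaber algebra with a linear operator $\Delta$ of lower degree $1$ such that $\Delta^2=0$ and
\begin{equation}\label{BV}
\{a,b\}=(-1)^{|a|}\bigl(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\Delta b\bigr).
\end{equation}
\end{defin}

Until the end of Section~\ref{scohom}, degrees are upper degrees, morphisms may have any degree, and tensor products and $\Hom$ are derived. We regard $A=S^*(X)$ as an $E_\infty$-algebra, augmented by the base point. Put $\omega=A^\vee$. Then $H(\omega)=H_*(X)$ and $A\simeq\omega^\vee$. Since $H(A)$ is connected, the K\"unneth spectral sequence and the reduced bar construction give
\begin{equation}\label{conn}
H^{<a}(M)=0,\quad H^{<b}(N)=0\quad\Longrightarrow\quad H^{<a+b}(M\otimes_AN)=0.
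\end{equation}

Bimodules are modules over $A\otimes A$. Restriction along the multiplication $A\otimes A\to A$ sends an $A$-module $N$ to a bimodule $\widetilde N$, whose underlying left and right modules are both $N$. The bimodule $\widetilde A$ is the diagonal bimodule $A$.

Let $L=A\otimes_{A\otimes A}A$, so that $H(L)=HH_*(A;A)$. By~(\ref{conn}) for $A\otimes A$, we have $H^{<0}(L)=0$. The $E_\infty$-algebra $L$ is the tensor of $A$ with the circle~\cite{MSV}, and the multiplication $\pi:L\to A$ is induced by collapsing the circle. Therefore $\pi$ is $S^1$-invariant, and $\pi\circ B=0$ in cohomology. Moreover $\pi$ is a retraction of $A\to L$. So we consider $H(A)$ as a subalgebra of $H(L)$.

By extension of scalars, $HH^*(A;A)=\Ext_A(L,A)$. A class $b\in HH^*(A;A)$ thus induces an $H(A)$-linear map
$$\widehat b:H(L)\to H(A),\qquad \widehat b(c)=\pi(b\cdot c),$$
where $b\cdot c$ is the action of Hochschild cohomology on Hochschild homology. The functor $N\mapsto\widetilde N$ gives a morphism of algebras $H(A)\to HH^*(A;A)$. It has as retraction the morphism of algebras
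$$\varepsilon:HH^*(A;A)\to H(A),\qquad\varepsilon(b)=\widehat b(1).$$
So we also consider $H(A)$ as a subalgebra of $HH^*(A;A)$. For $u\in H(A)$, we have $\widehat u=u\pi$ and $\widehat{ub}=u\widehat b$.

\begin{lem}\label{bracket}
For $b\in HH^*(A;A)$ and $u\in H(A)$, we have $\varepsilon\{b,u\}=\pm\widehat b(\delta u)$.
\end{lem}
\begin{proof}
Ginzburg's formula (\cite[(9.3.2)]{Gi}, \cite[Section 4]{Me}) reads
$$\{b,u\}\cdot c=\pm B(bu\cdot c)\pm b\cdot B(u\cdot c)\pm u\cdot B(b\cdot c)\pm bu\cdot B(c).$$
Take $c=1$ and apply $\pi$. Since $\pi B=0$, $\widehat u=u\pi$ and $B(1)=0$, only the second term remains.
\end{proof}

As in~\cite[Section 2.1]{BR}, the Hochschild cochain complex $\CC^*(A;A)$ is an $E_2$-algebra because it is the endomorphism algebra of the unit in the monoidal $\infty$-category of bimodules.

\begin{proposition}[\cite{Me,BR}]\label{known}
If $X$ satisfies Poincar\'e duality over $\F$, then $HH^*(A;A)$ extends to a Batalin-Vilkovisky algebra and $\CC^*(A;A)$ extends to a framed $E_2$-algebra.
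\end{proposition}
\begin{proof}
Represent the fundamental class by a chain map $m:A\to\F$. The trace $m\pi:L\to\F$ is $S^1$-invariant, and the pairing $(u,v)\mapsto m(uv)$ that it induces on $H(A)$ is non-degenerate. So $m\pi$ is a proper Calabi-Yau structure, and the main theorem of~\cite{BR} gives the framed structure.

The class of $m\pi$ in $HH^*(A;A^\vee)$ is killed by $B^\vee$ and restricts to a free generator of the $H(A)$-module $H(A^\vee)$. These are the two conditions under which~\cite[Sections 3 and 4]{Me} produces a Batalin-Vilkovisky operator.
\end{proof}

\section{Framed $E_2$-structures and morphisms of bimodules}\label{sframed}
In this section, we prove:

\begin{proposition}\label{trivialaction}
Suppose that $\CC^*(A;A)$ extends to a framed $E_2$-algebra. Then $z\circ f=0$ for every $z\in\Ext_A(\F,A)$ and every $f\in\Ext_A(\F,\F)$ which induces zero on $H(\F)$.
\end{proposition}

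Let $\mathcal T$ be the thick subcategory of the derived category of bimodules generated by $A$. The next lemma is a form of the familiar principle that invariance under rotation identifies left and right duals.

\begin{lem}\label{leftright}
Suppose that $\CC^*(A;A)$ extends to a framed $E_2$-algebra. Let $\eta:M\to A$ be a morphism in $\mathcal T$. Then $\eta$ is zero in the derived category of left modules if and only if it is zero in the derived category of right modules.
\end{lem}
\begin{proof}
Put $Z=\CC^*(A;A)$. Its second multiplication is a morphism of associative algebras $\mu:Z\otimes Z\to Z$. Let $\tau$ be the flip of $Z\otimes Z$. We first show that the right $Z\otimes Z$-modules $\mu^*Z$ and $\tau^*\mu^*Z$ are equivalent.

A framed $E_2$-algebra is a symmetric monoidal functor on finite disjoint unions of oriented open discs and orientation-preserving embeddings (see~\cite{AF}). Consider a disc with a map $q$ to $[0,1)$, such that each $q^{-1}[0,t)$ is a disc and $q^{-1}(0,1)$ is a disjoint union of parametrized strips $(0,1)\times(-1,1)$. Evaluating the functor on preimages of intervals gives an associative algebra and a right module over it.

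The square $(-1,1)^2$ with $q(x,y)=\max(x,0)$ gives $Z$ as a module over itself. The rectangle $\Sigma=(-2,2)\times(-1,1)$, with $q(x,y)=\max(|x|-1,0)$ and the two strips $(t,s)\mapsto(1+t,s)$ and $(t,s)\mapsto(-1-t,-s)$, gives a $Z\otimes Z$-module $Z_\Sigma$. The half-turn of $\Sigma$ preserves the orientation and $q$, and exchanges the parametrized strips. Hence $Z_\Sigma\simeq\tau^*Z_\Sigma$.

Bending $\Sigma$ into the shape of a letter U gives an orientation-preserving embedding in the square, over $[0,1)$, which puts one strip above the other. It induces $\mu$ on the algebras. It induces an equivalence on the modules, since it embeds one disc in another. So $Z_\Sigma\simeq\mu^*Z$, which proves the claim.

The product of two $Z$-modules is the extension of scalars along $\mu$ of their tensor product over $\F$. The functor $-\otimes_ZA$ is a monoidal equivalence from perfect $Z$-modules to $\mathcal T$ (\cite[Section 4.8.5]{Lu}, \cite[Section 2.1]{BR}). The claim therefore gives an isomorphism
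$$\Ext_{A\otimes A}(M\otimes_AN,A)\cong\Ext_{A\otimes A}(N\otimes_AM,A),$$
natural in $M,N\in\mathcal T$. As functors of $N$, the two sides are represented by the bimodules $\Hom_A(M,A)$ and $\Hom_{A^{op}}(M,A)$, which belong to $\mathcal T$. By the Yoneda lemma, these two duals are isomorphic, naturally in $M$.

In particular, of the two transposes $A\to\Hom_A(M,A)$ and $A\to\Hom_{A^{op}}(M,A)$ of $\eta$, one vanishes in cohomology if and only if the other does. They are $H(A)$-linear, and they send $1$ to the class of $\eta$ as a morphism of left modules and of right modules respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trivialaction}]
Let $\lambda:N\to\F$ be a morphism of $A$-modules with $N$ perfect. Then $\widetilde N\in\mathcal T$. The bimodule $\widetilde\F$ is the external tensor product $\F\otimes\F$ of a left and a right module. Consider
$$\eta:\widetilde N\xrightarrow{\ \widetilde\lambda\ }\F\otimes\F\xrightarrow{1\otimes f}\F\otimes\F\xrightarrow{\ \widetilde z\ }A.$$
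As a morphism of left modules, $1\otimes f$ is zero, because $f$ is null as a map of complexes. As a morphism of right modules, $\eta$ is $zf\lambda$. By Lemma~\ref{leftright}, $zf\lambda=0$.

Write $\F$ as a filtered colimit of perfect modules $N_\alpha$. Since $\Ext_A(-,A)=H(-\otimes_A\omega)^\vee$, we have $\Ext_A(\F,A)=\varprojlim\Ext_A(N_\alpha,A)$. Therefore $zf=0$.
\end{proof}

\section{Holonomy and Poincar\'e duality}\label{sholonomy}
In this section, we complete the proof of Theorem~\ref{chain} by showing:

\begin{proposition}\label{duality}
Suppose that $z\circ f=0$ for every $z\in\Ext_A(\F,A)$ and every $f\in\Ext_A(\F,\F)$ which induces zero on $H(\F)$. Then $X$ satisfies Poincar\'e duality over $\F$.
\end{proposition}

The link between duality and $\Ext_A(\F,A)$ is due to F\'elix, Halperin and Thomas~\cite{FHT}. Our dimension count is in the spirit of Farrell's characterization of Poincar\'e duality groups~\cite{Fa}.

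For an $A$-module $N$, put $V(N)=H(\F\otimes_AN)$. Let $R=\F\otimes_A\F$, and let $l,r:\F\to R$ be the inclusions of the left and right factors. They induce two maps $l_N,r_N:V(N)\to H(R\otimes_AN)$.

\begin{defin}
The module $N$ has \emph{trivial holonomy} if $l_N=r_N$.
\end{defin}

Let $I$ be the fibre of $A\to\F$. Its cohomology lies in degrees $\geq1$. By~(\ref{conn}),
\begin{equation}\label{bottom}
H^{<n}(N)=0\quad\Longrightarrow\quad V^{<n}(N)=0\ \text{ and }\ H^n(N)\hookrightarrow V^n(N).
\end{equation}

\begin{lem}\label{finitetype}
Let $N$ have trivial holonomy and cohomology of finite type, with $H^{<n}(N)=0$. Then $H^n(N)\to V^n(N)$ is bijective and $V(N)$ is of finite type.
\end{lem}
\begin{proof}
Consider the composite
$$V^n(N)\xrightarrow{\ \partial\ }H^{n+1}(I\otimes_AN)\longrightarrow V^{n+1}(I\otimes_AN).$$
By naturality, it is $r_N$ followed by the connecting map of the triangle
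$$\F\otimes_AI\otimes_AN\longrightarrow\F\otimes_AN\xrightarrow{l\otimes N}R\otimes_AN.$$
Since $r_N=l_N$, this composite is zero. Its second arrow is injective by~(\ref{bottom}). So $\partial=0$ and $H^n(N)\cong V^n(N)$.

Let $N'$ be the cofibre of $A\otimes H^n(N)\to N$. Then $V(N')=V(N)/V^n(N)$, so $N'$ has trivial holonomy. Its cohomology is bounded below and of finite type, and $H^{\leq n}(N')=0$ by~(\ref{bottom}). Iterating, each $V^j(N)$ is finite-dimensional.
\end{proof}

\begin{lem}\label{product}
For $N$ as in Lemma~\ref{finitetype}, there is an isomorphism of graded vector spaces $V(N^\vee)\cong V(N)^\vee\otimes V(\omega)$.
\end{lem}
\begin{proof}
Write $V=V(N)$ and $h(M)=\F\otimes_AM^\vee$. There is a map $\kappa_M$, natural in the module $M$, given by
\begin{align*}
h(M\otimes_AN)=\F\otimes_A\Hom_A(N,M^\vee)&\longrightarrow\Hom_A(N,h(M))\\
&\ \simeq\Hom_\F(\F\otimes_AN,h(M)).
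\end{align*}
Let $I^s$ be the $s$-th tensor power of $I$ over $A$, and let $A_s$ be the cofibre of $I^{s+1}\to A$. Then $A_{-1}=0$, and the fibre of $A_s\to A_{s-1}$ is $W_s=\F\otimes_AI^s$. By~(\ref{conn}), $H^{<s}(I^s)=0$. So the sequences $h(A_s)$ and $h(A_s\otimes_AN)$ have colimits $h(A)$ and $h(N)$. These increasing filtrations start at $s=0$ and are exhaustive. Their spectral sequences $E^k$ and $E^k(N)$ therefore converge to $V(\omega)$ and $V(N^\vee)$. The map $\kappa$ induces a morphism of spectral sequences
$$\kappa^k:E^k(N)\longrightarrow\Hom_\F(V,E^k).$$
We claim that $\kappa^k$ is injective with image $V^\vee\otimes E^k$.

Take $k=1$ and put $W=W_s$. Then $h(W)=R\otimes_\F W^\vee$, where $\F$ acts on $R$ through $r$. So
$$E^1_s=H(R)\otimes H(W)^\vee,\qquad E^1_s(N)=H(R)\otimes\Hom_\F(V,H(W)^\vee).$$
Since $V$ is of finite type and both $V$ and $H(W)$ are bounded below, we have $\Hom_\F(V,H(W)^\vee)=V^\vee\otimes H(W)^\vee$.

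An element $c\otimes\varphi$ of $E^1_s(N)$ defines an $A$-linear map $N\to R\otimes_\F W^\vee$. Extend it $R$-linearly to $R\otimes_AN$. In cohomology, the composite of this extension with $l_N$ is $\kappa^1(c\otimes\varphi)$ by definition. Its composite with $r_N$ is $v\mapsto c\otimes\varphi(v)$. Since $l_N=r_N$, the claim holds for $k=1$.

If the claim holds for $k$, then $E^k(N)$ is the subcomplex $V^\vee\otimes E^k$ of $\Hom_\F(V,E^k)$. Taking homology gives the claim for $k+1$. Hence $E^\infty(N)\cong V^\vee\otimes E^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{duality}]
We first check that $\omega$ has trivial holonomy. Consider $R$ as an $\F$-module through $r$, so that $H(R\otimes_A\omega)=H(R)\otimes V(\omega)$. Every $\F$-linear form $\varphi:R\to\F$ is then $A$-linear, and the maps $\varphi\otimes\omega$ are jointly injective in cohomology. The morphism $f=\varphi l-\varphi r$ induces zero on $H(\F)$. The transpose of $V(\omega)\xrightarrow{f\otimes\omega}V(\omega)$ is $z\mapsto\pm zf$ on $V(\omega)^\vee=\Ext_A(\F,A)$, which is zero by hypothesis. So $l_\omega=r_\omega$.

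Lemma~\ref{product} now gives $\F=V(A)\cong V(\omega)^\vee\otimes V(\omega)$. Therefore $V(\omega)$ has dimension one. A non-zero class $m$ of lowest degree in $H(\omega)$ spans $V(\omega)$ by~(\ref{bottom}). So the cofibre $N$ of $m:A\to\omega$ is bounded below and has $V(N)=0$. By~(\ref{bottom}) again, $N\simeq0$. Thus the cap product with $m$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chain}]
Combine Propositions~\ref{known}, \ref{trivialaction} and~\ref{duality}.
\end{proof}

\section{The converse in cohomology}\label{scohom}
In this section, we prove Theorem~\ref{cohom}. If $\omega$ is not free, the first relation between its generators contradicts~(\ref{BV}). The condition $\Delta^2=0$ is not used.

\begin{proof}[Proof of Theorem~\ref{cohom}]
One implication is Proposition~\ref{known}. Suppose that $\Delta$ satisfies~(\ref{BV}) and that $X$ does not satisfy Poincar\'e duality.

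\emph{The first relation.} We build a finitely generated free module $G$ and a morphism $G\to\omega$, starting from $G=0$. Let $C$ be the cofibre. It is never zero: otherwise $H(\omega)$ would be free over $H(A)$, of rank one by dimension. Let $n$ be the lowest degree of $H(C)$, and choose a non-zero class in $H^n(C)$. If it lifts to $H^n(\omega)$, add to $G$ a generator mapping to a lift, and repeat.

At each step, $n$ does not decrease and the image of $H(G)$ in $H(\omega)$ grows. So the process stops, at a class with non-zero boundary in $H^{n+1}(G)$. Let $m_1,\dots,m_k\in H^{\leq n}(\omega)$ be the images of the generators of $G$. The boundary gives a relation
\begin{equation}\label{relation}
\sum_iu_im_i=0,\qquad u_i\in H^{n+1-|m_i|}(A),
\end{equation}
in which the $u_i$ have positive degree and are not all zero. Renumber so that $u_1$ has the smallest degree among the non-zero $u_i$.

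\emph{A Hochschild class.} We have $HH^{-j}(A;A)=H^j(L\otimes_A\omega)^\vee$. The restriction of $b\in HH^{-j}(A;A)$ to $H^j(L\otimes_AG)$ is, up to signs, the family of linear forms
$$\beta_i^b=m_i\circ\widehat b:H^{j-|m_i|}(L)\to\F.$$
By~(\ref{conn}), $H^{<n}(L\otimes_AC)=0$. Hence:

a) for $j=n$, every family of linear forms comes from some $b$;

b) for $j<n$, the class $b$ is determined by its family.

The class $\delta u_1$ is non-zero and is killed by $\pi$. So it does not belong to $H(A)\subset H(L)$. By a), there is $b\in HH^{-n}(A;A)$ such that
$$\beta_1^b(\delta u_1)=1,\qquad\beta_1^b|_{H(A)}=0,\qquad\beta_i^b=0\ \text{ for }i\neq1.$$
The family attached to $\varepsilon(b)$ is $\pm\beta_i^b\circ\pi=0$. Replacing $b$ by $b-\varepsilon(b)$, we may assume that $\varepsilon(b)=0$.

We claim that $u_ib=0$ for all $i$. Suppose $u_i\neq0$. The family attached to $u_ib$ consists of the forms $c\mapsto\pm\beta_t^b(u_ic)$. They vanish for $t\neq1$. For $t=1$, the argument $c$ has degree $|u_1|-1-|u_i|<0$, so $c=0$. The claim follows from b).

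\emph{The contradiction.} Put $y=\varepsilon(\Delta b)$. Apply $\varepsilon$ to~(\ref{BV}) for the pair $(b,u_i)$. Since $bu_i=0$ and $\varepsilon(b)=0$, Lemma~\ref{bracket} gives $\widehat b(\delta u_i)=\pm u_iy$. So $m_i(u_iy)=\pm\beta_i^b(\delta u_i)$. This is $\pm1$ for $i=1$ and $0$ otherwise. Evaluating~(\ref{relation}) on $y$ gives $\pm1=0$.
\end{proof}

Following Kuribayashi, Naito, Wakatsuki and Yamaguchi~\cite{KNWY}, a simply-connected space is \emph{BV-exact} if $\ker B=\operatorname{im}B$ on the reduced Hochschild homology of its rational cochains. They show that spaces with positive weights are BV-exact, and that not all spaces are BV-exact.

\begin{cor}\label{formal}
The equivalence of Theorem~\ref{cohom} holds in the following cases.

1) $S^*(X)$ is formal as a differential graded algebra, and every $j>0$ with $H^j(X)\neq0$ is invertible in $\F$.

2) $\F=\mathbb Q$ and $X$ is simply-connected and BV-exact.
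\end{cor}
\begin{proof}
1) The injectivity of $\delta$ depends only on the quasi-isomorphism type of the algebra $A$, so we may replace $A$ by $H(A)$. The Euler derivation $e(u)=|u|u$ is a Hochschild cocycle, and $e\cdot\delta u=\pm|u|u$.

2) If $u\in H^{>0}(X)$ and $\delta u=0$, then $u=Bc$ for some $c$. So $u=\pi Bc=0$.
\end{proof}

\begin{cor}\label{surfaces}
Let $M$ be the connected sum of $g\geq3$ real projective planes, and suppose that $\F$ has characteristic different from $2$. Then the Gerstenhaber algebra $HH^*(S^*(M);S^*(M))$ does not extend to a Batalin-Vilkovisky algebra.
\end{cor}
\begin{proof}
The reduced cohomology is $\F^{g-1}$ in degree $1$, so duality fails. All higher products of classes of degree $1$ lie in $H^2(M)=0$, so $S^*(M)$ is formal.
\end{proof}

\section{A rigid quadratic algebra}\label{srigid}
From now on, degrees are lower degrees and $[\ ,\ ]$ is the graded commutator. In this section, we construct an algebra of global dimension two with almost no outer derivations.

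Consider the affine plane over the field with three elements. It has $9$ points and $12$ lines, in four directions numbered from $1$ to $4$. To each line $\ell$ attach a letter $y_\ell$, all letters having the same odd degree. If $\ell_i$ is the line of direction $i$ through the point $P$, put
$$\rho_P=[y_{\ell_1},y_{\ell_2}]+[y_{\ell_3},y_{\ell_4}].$$
Let $\Lambda=\F\langle y_\ell\rangle/(\rho_P)$. It is graded by word length.

\begin{proposition}\label{rigid}
The algebra $\Lambda$ is Koszul of global dimension $2$, and its graded centre is $\F$. Every derivation of $\Lambda$ which raises length by $n\geq1$ is inner.
\end{proposition}

Give each letter a weight $0$ or $1$. Order words by length, then by total weight, then lexicographically, with the letters of directions $1,3$ larger than those of directions $2,4$. For any choice of weights, the leading word of each $\rho_P$ is a letter of odd direction followed by a letter of even direction. These nine words are distinct and have no overlaps. So the $\rho_P$ form a Gr\"obner basis: the \emph{normal} words, those containing no leading word, are a basis of $\Lambda$. Anick's resolution~\cite{An} shows that $\Lambda$ is Koszul of global dimension $2$.

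Let $\Lambda_P$ be the subalgebra generated by the four letters through $P$. If $Q\neq P$, exactly one letter of $\rho_Q$ passes through $P$. So setting the other eight letters to zero defines a retraction of algebras $\pi_P:\Lambda\to\Lambda_P$. Similarly there are retractions $\pi_\ell:\Lambda\to\F[y_\ell]$. If $\ell$ joins $P$ and $Q$, then $\pi_P\pi_Q=\pi_\ell$.

\begin{lem}\label{local}
1) Every derivation $\Lambda_P\to\ker\pi_P$ is of the form $\ad g$ with $g\in\ker\pi_P$.

2) If $P\in\ell$, $g\in\Lambda$ is homogeneous and $[g,y_\ell]\in\Lambda_P$, then $g\in\Lambda_P$.
\end{lem}
\begin{proof}
Give weight $0$ to the letters through $P$ and weight $1$ to the others. For $Q\neq P$, the leading word of $\rho_Q$ then consists of two letters of weight $1$. So $\Lambda_P$ is presented by the single relation $\rho_P$.

A normal word of positive weight factors uniquely as $awa'$, where $a,a'$ are normal words of $\Lambda_P$ and $w$ is a normal word which begins and ends with letters of weight $1$. Conversely, every such product is normal. Hence $\ker\pi_P$ is a free $\Lambda_P$-bimodule.

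1) The Koszul bimodule resolution of $\Lambda_P$ is
$$0\to\Lambda_P\otimes\Lambda_P\to(\Lambda_P\otimes\Lambda_P)^4\to\Lambda_P\otimes\Lambda_P.$$
Its bimodule dual is isomorphic to itself, up to shifts: pair each letter with its partner in $\rho_P$ and flip the two tensor factors. So the dual is exact in the middle. This says that derivations with values in a free bimodule are inner.

2) The element $g-\pi_Pg$ of the free bimodule $\ker\pi_P$ commutes with $y_\ell$. Left multiplication by $y_\ell$ is injective on $\Lambda_P$, as one sees by choosing weights for which $y_\ell$ does not occur in the leading word of $\rho_P$. Considering the component of $g-\pi_Pg$ whose left factor has maximal length, we get $g-\pi_Pg=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
By Lemma~\ref{local}, a central element belongs to every $\Lambda_P$, and hence to $\F$.

Let $D$ be a derivation raising length by $n\geq1$. All the elements $g$ below have length $n$. By Lemma~\ref{local}, for each $P$ there is $g_P$ such that
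$$Dy_\ell=\pi_PDy_\ell+[g_P,y_\ell]\qquad\text{for all }\ell\ni P.$$
Let $P,Q$ be two points of $\ell$. Applying $\pi_P$ to the formula for $Q$ gives $\pi_PDy_\ell=\pi_\ell Dy_\ell+[\pi_Pg_Q,y_\ell]$. So, with $g_\ell=g_P+\pi_Pg_Q$,
\begin{equation}\label{conjugate}
Dy_\ell=\pi_\ell Dy_\ell+[g_\ell,y_\ell].
\end{equation}
For every point $P'$ of $\ell$, it follows that $[g_\ell-g_{P'},y_\ell]\in\Lambda_{P'}$, and so $g_\ell-g_{P'}\in\Lambda_{P'}$.

Let $u,v$ be two lines meeting at $P$. Then $g_u-g_v\in\Lambda_P$. Choose a line $w$ in a third direction, not through $P$. It meets $u$ at a point $Q$ and $v$ at a point $Q'$. Applying $\pi_P$ to $g_u-g_v=(g_u-g_w)+(g_w-g_v)\in\Lambda_Q+\Lambda_{Q'}$ gives
$$g_u-g_v\in\F y_u^n+\F y_v^n.$$
The graph whose vertices are the lines, joined when they are not parallel, is connected and remains so after deleting any vertex. Therefore $g'=g_\ell-\sum_u\pi_ug_\ell$ is independent of $\ell$, and for each $u$ the element $c_u=\pi_ug_\ell$ is independent of $\ell\neq u$. Put $g=g'+\sum_uc_u$. Then $g_\ell-g\in\F y_\ell^n$ for all $\ell$. By~(\ref{conjugate}), $D-\ad g$ sends each $y_\ell$ to $a_\ell y_\ell^{n+1}$ for some $a_\ell\in\F$.

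Apply this derivation to $\rho_P$. Denoting by $\ell'$ the partner of $\ell$ in $\rho_P$, we get
$$\sum_{\ell\ni P}\pm a_\ell\,[y_\ell^{n+1},y_{\ell'}]=0.$$
The algebra $\Lambda_P$ is graded by $\mathbb Z^4/(e_1+e_2-e_3-e_4)$, and the four terms have the distinct degrees $e_1+e_2+ne_i$. Each commutator is non-zero, because all words in $y_\ell,y_{\ell'}$ are normal when the other two letters through $P$ have the larger weight. So all the $a_\ell$ vanish, and $D=\ad g$.
\end{proof}

\section{A Batalin-Vilkovisky algebra without duality}\label{sexample}
In this section, $\F$ has characteristic $p>0$ and we prove Theorem~\ref{example}. We perturb $\Lambda$ by a differential whose coefficients are $p$-th powers in a polynomial algebra. The Gerstenhaber bracket will then come entirely from the polynomial variables.

Put $|y_\ell|=2p+1$. For each line $\ell$, let $\OO_\ell=\F[b_{\ell,1},\dots,b_{\ell,p}]$ with $|b_{\ell,i}|=2i$, and let $\sigma_\ell$ be a non-zero multiple of $b_{\ell,1}^p$. Put $\OO=\bigotimes_\ell\OO_\ell$. It is free over its subalgebra $\OO_0$ generated by the twelve $\sigma_\ell$.

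Let $\partial_\ell$ be the odd derivation sending $y_\ell$ to $1$ and the other letters to $0$. It kills every $\rho_P$, so it acts on $\Lambda$. The $\partial_\ell$ anticommute and have square zero. Define the differential graded algebras
$$U_0=(\OO_0\otimes\Lambda,d)\ \subset\ U=(\OO\otimes\Lambda,d),\qquad d=\sum_\ell\sigma_\ell\partial_\ell.$$
Theorem~\ref{example} will follow from two propositions.

\begin{proposition}\label{UBV}
The Gerstenhaber algebra $HH^*(U;U)$ extends to a Batalin-Vilkovisky algebra.
\end{proposition}

\begin{proposition}\label{realization}
There is a complex $Y$ with one vertex, twelve cells of dimension $2p+2$ and nine cells of dimension $4p+4$, and a principal $SU(p+1)^{12}$-bundle $X\to Y$, such that the algebra $S_*(\Omega X)$ is quasi-isomorphic to $U$ for a suitable choice of the multiples $\sigma_\ell$.
\end{proposition}

Let $\Lambda'=\bigcap_\ell\ker\partial_\ell$. It contains no non-zero element of length one. The identity $a=\partial_\ell(y_\ell a)+y_\ell\partial_\ell a$ gives $\Lambda=\ker\partial_\ell\oplus y_\ell\ker\partial_\ell$. Repeating with the other letters gives $\Lambda=\bigoplus_Jy_J\Lambda'$, where $y_J$ runs over the ordered products of distinct letters. So, as a complex, $U$ is the tensor product of $\Lambda'$ with the Koszul complex of the regular sequence $(\sigma_\ell)$. Hence
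\begin{equation}\label{koszul}
H(U_0)=\Lambda',\qquad H(U)=\OO/(\sigma_\ell)\otimes\Lambda'.
\end{equation}
The same argument applies with the free algebra $\F\langle y_\ell\rangle$ in place of $\Lambda$.

Denote by $\CC_0=\Hom(T(s\overline\Lambda),U_0)$ the complex of normalized $\OO_0$-multilinear Hochschild cochains of $U_0$, with its cup product and bracket.

\begin{lem}\label{abelian}
The bracket of $H(\CC_0)$ is zero.
\end{lem}
\begin{proof}
Define the \emph{height} of a cochain as its number of arguments plus its polynomial degree in the $\sigma_\ell$. The complex $\CC_0$ is the product of its components of given height, and its differential raises height by one. The bracket of cochains of heights $i$ and $j$ has height $i+j-1$.

Let $K\subset T(s\overline\Lambda)$ be the Koszul dual coalgebra of $\Lambda$, spanned by $1$, the twelve letters and the nine relations. Since $\Lambda$ is Koszul, filtering by the degree in $\OO_0$ shows that the corresponding subcomplex of the bar resolution of $U_0$ over $\OO_0$ is also a semifree resolution. Together with~(\ref{koszul}), this gives quasi-isomorphisms preserving height
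$$\CC_0\xrightarrow{\ \simeq\ }\Hom(K,U_0)\xleftarrow{\ \simeq\ }\Hom(K,\Lambda').$$
The last term is a subcomplex because $[y_\ell,\Lambda']\subset\Lambda'$. So $H(\CC_0)$ is concentrated in heights $0$, $1$ and $2$. In particular, two classes of height $2$ have zero bracket. The part of height $0$ is $\F$ by Proposition~\ref{rigid}. It remains to show that classes of height $1$ have zero bracket with everything.

Such a class is represented by a derivation $D$ of $\Lambda$ with all $Dy_\ell\in\Lambda'$. Say that $D$ raises length by $n$. If $n=-1$, it is a linear combination of the $\partial_\ell$. If $n=0$, it is zero. If $n\geq1$, then $D=\ad g$ by Proposition~\ref{rigid}. The derivation $\ad(\partial_\ell g)=[\partial_\ell,D]$ kills all the letters, so $\partial_\ell g\in\F$. For $n\geq2$, this means that $g\in\Lambda'$, and $D$ is a coboundary. For $n=1$, $D$ is a linear combination of the $\ad y_\ell$, and $\ad y_\ell$ is cohomologous to the $0$-cochain $\pm\sigma_\ell$.

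So the part of height $1$ is spanned by the $\sigma_\ell$ and the $\partial_\ell$. The bracket with $\sigma_\ell$ is zero on normalized $\OO_0$-multilinear cochains. The bracket with $\partial_\ell$ induces on $\Hom(K,U_0)$ the composition with $\pm\partial_\ell$, since $\partial_\ell$ sends letters to scalars. This composition is zero on $\Hom(K,\Lambda')$.
\end{proof}

Rename the polynomial generators of $\OO$ as $b_1,\dots,b_{12p}$. Since the $\sigma_\ell$ are multiples of $p$-th powers, the derivations $\theta_j=\partial/\partial b_j$ of $U$ kill $U_0$ and commute with $d$. They are Hochschild cocycles of odd degree. Extending cochains $\OO$-multilinearly gives a map $\CC_0\to\CC^*(U;U)$ which preserves the differential, the cup product and the bracket.

\begin{lem}\label{generation}
The algebra $HH^*(U;U)$ is generated by the $b_j$, the $\theta_j$ and the image of $H(\CC_0)$.
\end{lem}
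\begin{proof}
Let $\CC_\OO\subset\CC^*(U;U)$ be the subcomplex of normalized $\OO$-multilinear cochains. Restricting to $K$ as above gives $H(\CC_\OO)=\OO\otimes_{\OO_0}H(\CC_0)$. For $J\subset\{1,\dots,12p\}$, let $\theta_J$ be the ordered cup product of the $\theta_j$ with $j\in J$. It suffices to prove that
$$\Psi:\bigoplus_J\CC_\OO\to\CC^*(U;U),\qquad(c_J)\mapsto\sum_Jc_J\cup\theta_J,$$
is a quasi-isomorphism, the summands being suitably shifted.

Let $\mathcal B$ and $\mathcal B_\OO$ be the normalized bar resolutions of $U$ over $\F$ and over $\OO$. The map $\Psi$ is obtained by applying $\Hom(-,U)$ to a morphism of semifree $U\otimes_\OO U^{op}$-modules
$$\psi:\OO\otimes_{\OO\otimes\OO}\mathcal B\longrightarrow\bigoplus_J\mathcal B_\OO.$$
Its $J$-th component evaluates $\theta_J$ on the last $|J|$ bar entries. So it suffices to show that $\psi$ is a quasi-isomorphism.

The filtration by the number of letters $y_\ell$ is finite in each degree and reduces us to the case $d=0$. By the K\"unneth and Hochschild-Kostant-Rosenberg theorems, the homology of the source is then $HH_*(\OO;\OO)\otimes\Lambda$. It is free over $U$, with one generator for each $J$, the shuffle product of the $[b_j]$ for $j\in J$. The map $\psi$ sends this generator to $\pm1$ in the $J$-th summand and to zero in the others.
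\end{proof}

\begin{proof}[Proof of Proposition~\ref{UBV}]
The image of $H(\CC_0)$ has zero bracket with itself by Lemma~\ref{abelian}. It has zero bracket with the $b_j$ by normalization, and with the $\theta_j$ because they kill $U_0$. Also $\{b_i,b_j\}=\{\theta_i,\theta_j\}=0$. After changing the signs of the $\theta_j$ if necessary, $\{\theta_i,b_j\}=-\{b_j,\theta_i\}$ is $1$ for $i=j$ and $0$ otherwise.

Consider the odd derivations $D_j=\{b_j,-\}$ and the even derivations $D'_j=\{\theta_j,-\}$ of $HH^*(U;U)$. They send the generators of Lemma~\ref{generation} to scalars. Their graded commutators and the squares $D_j^2$ are derivations vanishing on generators, hence zero. Therefore the usual divergence operator
$$\Delta=\sum_jD_jD'_j,$$
which has degree $1$, satisfies $\Delta^2=0$. For this operator, the right-hand side of~(\ref{BV}) is
$$\sum_j\bigl(D'_ja\cdot D_jb+(-1)^{|a|}D_ja\cdot D'_jb\bigr).$$
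This expression has the same antisymmetry and satisfies the same Poisson relation as $\{a,b\}$. The two agree on pairs of generators, so they agree everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realization}]
Put $n=2p+2$ and $\Gamma=\prod_\ell SU(p+1)$. Let $Y_1=\bigvee_\ell S^n$ and $T=\prod_\ell S^n$. For each point $P$, attach a $2n$-cell to $Y_1$ along the sum of Whitehead products $[\iota_{\ell_1},\iota_{\ell_2}]+[\iota_{\ell_3},\iota_{\ell_4}]$. Call the result $Y$. The inclusion $Y_1\to T$ extends to $Y$. Let $T\to B\Gamma$ be the product of twelve copies of a generator of $\pi_n(BSU(p+1))=\mathbb Z$. Let $X\to Y$ be the induced principal bundle.

\emph{Models over $\OO$.} By Bott~\cite{Bo}, $H_*(\Omega SU(p+1))\subset H_*(BU)$ is polynomial on generators of degrees $2,4,\dots,2p$. For the factor indexed by $\ell$, we identify it with $\OO_\ell$. An $E_2$-algebra over $\F_p$ whose homology is polynomial on finitely many even generators is formal~\cite[Section 3]{Ho}. Extending scalars and taking the tensor product over the twelve factors, we identify the $E_2$-algebra $S_*(\Omega\Gamma)$ with $\OO$.

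Let $W$ be a pointed connected space over $B\Gamma$, with induced bundle $\overline W$. Taking chains on the homotopy fibre is a colimit-preserving monoidal functor from spaces over $\Gamma$ to $S_*(\Omega\Gamma)$-modules. Applied to the monoid $\Omega W\to\Gamma$, it makes $U(W)=S_*(\Omega\overline W)$ an $\OO$-algebra. This is the construction of Thom algebras, see~\cite{AB}.

The functor $U(-)$ preserves homotopy colimits and satisfies $\F\otimes^{\mathbb L}_\OO U(W)\simeq S_*(\Omega W)$. It sends external products of bundles to tensor products over $\F$. As in the Adams-Hilton construction~\cite{AH}, attaching an $r$-cell to $W$ therefore adjoins a free generator of degree $r-1$. Its boundary represents the Hurewicz image in $H_{r-2}(\Omega\overline W)$ of the attaching map, lifted to $\overline W$ by the trivialization over the cell.

\emph{The spheres.} The Chern class $c_p$ takes the value $\pm(p-1)!$ on a generator of $\pi_{2p}(\Omega SU(p+1))=\pi_{2p}(BU)$~\cite{Bo}. So the Hurewicz image of this generator is a non-zero primitive element over $\F$. The primitive elements of $H_{2p}(BU)$ form a line, which contains the $p$-th power of the generator of degree $2$. Hence the Hurewicz image is a non-zero multiple $\sigma_\ell$ of $b_{\ell,1}^p$. It follows that $U(Y_1)\to U(T)$ is modelled by the canonical map
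$$\OO\langle y_\ell\rangle\longrightarrow\bigotimes_\ell\OO_\ell\langle y_\ell\rangle,\qquad dy_\ell=\sigma_\ell.$$

\emph{The top cells.} Let $\gamma_P\in H_{2n-2}(U(Y_1))$ be the class killed by the cell indexed by $P$. By~(\ref{koszul}) for the free algebra, $\gamma_P=c+q$, where $c\in\OO/(\sigma_\ell)$ and $q\in\F\langle y_\ell\rangle$ is quadratic. The image of $\gamma_P$ in $H_*(\Omega Y_1)=\F\langle y_\ell\rangle$ is $q$. Since Whitehead products correspond to commutators, $q=\pm\rho_P$.

The image of $\gamma_P$ in $H(U(T))$ is zero, because $Y_1\to T$ factors through $Y$ over $B\Gamma$. In the model of $U(T)$ we have $\rho_P=0$, and $\OO/(\sigma_\ell)$ injects in its homology. So $c=0$.

Therefore $U(Y)=S_*(\Omega X)$ is modelled by $\OO\langle y_\ell,w_P\rangle$ with $dy_\ell=\sigma_\ell$ and $dw_P=\rho_P$. Since $\Lambda$ is Koszul of global dimension $2$, the map $(\F\langle y_\ell,w_P\rangle,dw_P=\rho_P)\to\Lambda$ is a quasi-isomorphism. Filtering by the degree in $\OO$, so is $\OO\langle y_\ell,w_P\rangle\to U$.
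\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
The space $X$ of Proposition~\ref{realization} depends only on $p$, and has the homotopy type of a simply-connected finite complex. By the Serre spectral sequence, its top cohomology group is $H^{4p+4}(Y)\otimes H^{\dim\Gamma}(\Gamma)\cong\F^9$.

F\'elix, Menichi and Thomas~\cite{FMT} proved that the Gerstenhaber algebra structure on Hochschild cohomology is invariant under quasi-isomorphisms. They also proved that, for a simply-connected space of finite type, there is an isomorphism of Gerstenhaber algebras
$$HH^*(S^*(X);S^*(X))\cong HH^*(S_*(\Omega X);S_*(\Omega X)).$$
So $HH^*(S^*(X);S^*(X))\cong HH^*(U;U)$, and Proposition~\ref{UBV} concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} J. F. Adams and P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. \textbf{30} (1956).
\bibitem{An} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. \textbf{296} (1986).
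\bibitem{AB} O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019).
\bibitem{AF} D. Ayala and J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015).
\bibitem{Bo} R. Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. \textbf{5} (1958).
\bibitem{BR} C. Brav and N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi-Yau structures}, arXiv:2305.10323.
\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem{Fa} F. T. Farrell, \emph{Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. \textbf{50} (1975).
\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Gorenstein spaces}, Adv. Math. \textbf{71} (1988).
\bibitem{FMT} Y. F\'elix, L. Menichi and J.-C. Thomas, \emph{Gerstenhaber duality in Hochschild cohomology}, J. Pure Appl. Algebra \textbf{199} (2005).
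\bibitem{FT} Y. F\'elix and J.-C. Thomas, \emph{Rational BV-algebra in string topology}, Bull. Soc. Math. France \textbf{136} (2008).
\bibitem{Gi} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.
\bibitem{Ho} G. Horel, \emph{$E_2$-formality via obstruction theory}, arXiv:2407.16236.
\bibitem{KNWY} K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi, \emph{A reduction of the string bracket to the loop product}, arXiv:2109.10536.
\bibitem{Lu} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{MSV} J. McClure, R. Schw\"anzl and R. Vogt, \emph{$THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra}, J. Pure Appl. Algebra \textbf{121} (1997).
\bibitem{Me} L. Menichi, \emph{Batalin-Vilkovisky algebra structures on Hochschild cohomology}, Bull. Soc. Math. France \textbf{137} (2009), arXiv:0711.1946.
\bibitem{Ra} I. Razack, \emph{Batalin-Vilkovisky algebra structure on the Hochschild cohomology of $E_\infty$-algebras}, arXiv:2404.01323.
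\bibitem{TZ} T. Tradler and M. Zeinalian, \emph{Infinity structure of Poincar\'e duality spaces}, with an appendix by D. Sullivan, Algebr. Geom. Topol. \textbf{7} (2007).
\end{thebibliography}
\end{document}
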